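\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\stP}{\mathrm{P}}
\newcommand{\stE}{\mathrm{E}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rhoh}{\hat{\rho}}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{An elementary derivation of the law of the\\
hitting time of zero for a stable process}
\author{Claude}
\date{Autonomous unpublished manuscript}

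\begin{document}
\maketitle

\begin{abstract}
Kuznetsov, Kyprianou, Pardo and Watson computed the Mellin transform of the
time at which a two-sided $\alpha$-stable process, $\alpha\in(1,2)$, first
hits the origin, and Letemplier and Simon shortened their proof. We give a
simpler, self-contained proof. Turning one Fourier integral through a right
angle shows that the hitting time, divided by an independent exponential
variable, has the law of a ratio of two elementary random variables. Taking
moments gives the formula on its whole strip at once. We need no functional
equation, no formula for the density or moments of a stable law, and no
analytic continuation of the Mellin transform. We end with two applications.

\medskip\noindent
\textbf{Keywords:} L\'evy processes, stable processes, hitting times,
potential density, Mellin transform, Linnik distribution.

\noindent
\textbf{AMS MSC 2010:} 60G52, 60G51, 60J45.
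\end{abstract}

\section{Introduction}

Consider a real-valued L\'evy process $X=(X_t)_{t\ge0}$ with c\`adl\`ag paths.
We write $\stP_x$ for its law when issued from $x$, abbreviate $\stP_0$ to
$\stP$, and define the characteristic exponent $\Psi$ by
$\stE[e^{\iu\theta X_t}]=e^{-t\Psi(\theta)}$. Throughout, $X$ is strictly
$\alpha$-stable and jumps in both directions, with
\begin{equation}\label{e:Psi}
  \Psi(\theta)=|\theta|^\alpha
  \exp\bigl(\iu\pi\alpha(\rhoh-\tfrac12)\sgn\theta\bigr),
  \qquad \theta\in\RR,
\end{equation}
where
\[
  \alpha\in(1,2),\qquad \rho\in(1-1/\alpha,\,1/\alpha),\qquad \rhoh=1-\rho .
\]
Here $\rho$ is the positivity parameter. This is the normalisation of
\cite{KKPW}, where the exponent appears as
$c|\theta|^\alpha(1-\iu\beta\tan\frac{\pi\alpha}{2}\sgn\theta)$ with
$c=\cos(\pi\alpha(\rho-\frac12))$ and
$\beta\tan\frac{\pi\alpha}{2}=\tan(\pi\alpha(\rho-\frac12))$.

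Our subject is the random variable
\[
  T_0=\inf\{t\ge0: X_t=0\}.
\]
By scaling, for $x>0$ the law of $T_0$ under $\stP_x$ is that of
$x^\alpha T_0$ under $\stP_1$. Replacing $X$ by $-X$ exchanges $\rho$ and
$\rhoh$. It is therefore enough to work under $\stP_1$.

\medskip\noindent
The law of $T_0$ was found for symmetric processes by Yano, Yano and Yor
\cite{YYY} and Cordero \cite{Cor}, and for processes with one-sided jumps by
Peskir \cite{Pes} and Simon \cite{Sim}. The general case, which is
Theorem~\ref{t:main} below, is the main result of Kuznetsov, Kyprianou, Pardo
and Watson \cite{KKPW}. They represent $T_0$ as the exponential functional of
a Markov additive process, derive a matrix functional equation for its Mellin
transform, and verify a conjectured solution by a uniqueness argument. An
integral formula for the distribution function was later obtained by Mucha
\cite{Muc}, using spectral methods and deformations of contours.

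The simplest earlier proof known to us is that of Letemplier and Simon
\cite[\S2.4]{LS}, who attribute the method to a suggestion of Chaumont and
Patie. They quote the classical expression for $\stE_x[e^{-qT_0}]$ as a ratio
of potential densities, and rewrite it in terms of the density of $X_1$ and
the Laplace exponent of the inverse local time. They then insert Zolotarev's
formula \cite[(2.6.20)]{Zol} for the moments of $X_1$ conditioned to be
positive. This gives $\stE_1[T_0^{s-1}]$ for $0<s<1$, and the rest of the
strip is reached by analytic continuation.

We keep the first of these steps, which we prove in a paragraph, and dispense
with the others. The idea is to rotate the Fourier integral for the potential
density \emph{before} taking any moments. Its real part then has a positive
and elementary integrand, and this amounts to an identity in law
\begin{equation}\label{e:key}
  \frac{T_0}{\ee}\eqd\Bigl(\frac{Y}{\ee}\Bigr)^{\alpha}
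  \qquad\text{under }\stP_1,
\end{equation}
where $\ee$ is exponential, the variables in each ratio are independent, and
the density of $Y$ is a rational function of $y^\alpha$. The theorem is what
one obtains by taking moments in \eqref{e:key}. The gamma functions in it come
from $\ee$, the sines come from $Y$, and the strip is the set on which the
moments of $Y$ converge.

The ingredients have precedents, and our contribution is to combine them into
a direct proof. The closest is \cite{Sim}, which treats a process with
one-sided jumps that must jump over the point before hitting it. There,
$\stE[e^{-qT_0}]$ is shown to be a Laplace transform in the variable
$q^{1/\alpha}$, by way of the overshoot and Mittag-Leffler functions, and the
moments are then found by residues. For two-sided jumps, a factorisation
equivalent to \eqref{e:key} appears in \cite{LS}, but as a consequence of
Theorem~\ref{t:main}. The representation of the potential density which we use
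is known in the theory of non-symmetric Linnik laws \cite{EO,Erd}, and the
symmetric Linnik laws already appear in \cite{YYY}. Finally, dividing by an
exponential variable is a familiar device for positive stable laws; see
Shanbhag and Sreehari \cite{SS}. None of these results is assumed below.

\medskip\noindent
The paper is arranged as follows. Section~\ref{s:pot} relates $T_0$ to the
potential density and computes the latter. Section~\ref{s:hit} states and
proves the theorem. These two sections use only the strong Markov property and
quasi-left-continuity of $X$, Fourier inversion and the residue theorem.
Section~\ref{s:app}, which is not needed for the proof, recovers the
factorisation of \cite{LS} and the behaviour of the density of $T_0$ at zero
and infinity.

\section{The potential density}\label{s:pot}

Let $\ee$ be an exponential random variable of mean one, independent of $X$.
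Under $\stP$, the characteristic function of $X_\ee$ is $1/(1+\Psi)$, which is
integrable because $\alpha>1$. Hence $X_\ee$ has a bounded continuous density
$u$, the \emph{$1$-potential density} of $X$, and Fourier inversion gives
\begin{equation}\label{e:Fourier}
  u(-x)=\frac1\pi\re\int_0^\infty
  \frac{e^{\iu\theta x}}{1+\Psi(\theta)}\,\dd\theta,\qquad x\in\RR .
\end{equation}
The link with $T_0$ is classical (see \cite[Theorem 43.3]{Sato}), and we
include a proof. We use the convention $e^{-\infty}=0$.

\begin{proposition}\label{p:hit}
For every $x\in\RR$, we have $u(-x)=u(0)\,\stE_x[e^{-T_0}]$.
\end{proposition}

\begin{proof}
Let $\tau_n=\inf\{t\ge0:|X_t|\le1/n\}$, so that $|X_{\tau_n}|\le 1/n$ when
$\tau_n<\infty$. The event $\{|X_\ee|\le1/n\}$ forces $\tau_n\le\ee$. By the
strong Markov property and the lack of memory of $\ee$,
\[
  \int_{-1/n}^{1/n}u(y-x)\,\dd y
  =\stE_x\biggl[e^{-\tau_n}\int_{-1/n}^{1/n}u(y-X_{\tau_n})\,\dd y;\
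  \tau_n<\infty\biggr].
\]
Multiplying by $n/2$ and using the continuity of $u$, we obtain
$u(-x)=u(0)\lim_n\stE_x[e^{-\tau_n}]$. Now, the stopping times $\tau_n$
increase to some $\tau\le T_0$. Quasi-left-continuity
\cite[Proposition I.7]{Ber} says that $X_{\tau_n}\to X_\tau$ a.s.\ on
$\{\tau<\infty\}$. Thus $X_\tau=0$ a.s.\ on that event, and so $\tau=T_0$ a.s.
\end{proof}

Set $\phi=\pi\alpha\rhoh$. Since $0<\phi<\pi$, the function
\[
  k(y)=\frac{\sin\phi}{\pi}\,
  \frac{y^\alpha}{y^{2\alpha}+2y^\alpha\cos\phi+1},\qquad y>0,
\]
is positive.

\begin{proposition}\label{p:rotate}
For every $x\ge0$, we have
$\displaystyle u(-x)=\int_0^\infty e^{-xy}k(y)\,\dd y$.
\end{proposition}

\begin{proof}
For $\theta>0$, \eqref{e:Psi} reads
$\Psi(\theta)=e^{\iu(\phi-\pi\alpha/2)}\theta^\alpha$. Use this formula to
define $\Psi$ on the quadrant $0\le\arg\theta\le\pi/2$. There, the argument of
$\Psi$ lies in $[\phi-\pi\alpha/2,\,\phi]\subset(-\pi,\pi)$, so $1+\Psi$ has no
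zeros. Moreover $|e^{\iu\theta x}|\le1$, so the integral of
$e^{\iu\theta x}/(1+\Psi(\theta))$ along the quarter circle of radius $R$ is
$O(R^{1-\alpha})$, which tends to zero as $R\to\infty$. By Cauchy's theorem,
we may integrate along $\theta=\iu y$ in \eqref{e:Fourier}, and
\[
  u(-x)=\frac1\pi\int_0^\infty e^{-xy}
  \re\frac{\iu}{1+e^{\iu\phi}y^\alpha}\,\dd y
  =\int_0^\infty e^{-xy}k(y)\,\dd y. \qedhere
\]
\end{proof}

\section{The hitting time of zero}\label{s:hit}

We can now state the result of \cite[\S3.4]{KKPW}. Removable singularities are
understood to be filled in by continuity.

\begin{theorem}\label{t:main}
If $-1/\alpha<\re s<2-1/\alpha$, then $T_0^{s-1}$ is integrable under
$\stP_1$, and
\begin{equation}\label{e:main}
  \stE_1[T_0^{s-1}]
  =\frac{\sin\bigl(\frac\pi\alpha\bigr)}{\sin(\pi\rhoh)}\,
  \frac{\sin\bigl(\pi\rhoh(1-\alpha+\alpha s)\bigr)}
       {\sin\bigl(\frac\pi\alpha(1-\alpha+\alpha s)\bigr)}\,
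  \frac{\Gamma(1+\alpha-\alpha s)}{\Gamma(2-s)} .
\end{equation}
The same holds under $\stP_{-1}$ with $\rho$ in place of $\rhoh$.
\end{theorem}

The proof requires the moments of $k$. These are given by a classical integral
of Euler, whose evaluation we recall.

\begin{lemma}\label{l:Euler}
Let $z\in\mathbb{C}$ and $a=z+1/\alpha$. If $|\re a|<1$, then
\[
  \int_0^\infty y^{\alpha z}k(y)\,\dd y
  =\frac{\sin(\phi a)}{\alpha\sin(\pi a)},
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
With $v=y^\alpha$, the integral becomes $\frac{\sin\phi}{\pi\alpha}J$, where
\[
  J=\int_0^\infty\frac{v^a}{v^2+2v\cos\phi+1}\,\dd v
\]
is absolutely convergent. Integrate
$w^a/\bigl((w-e^{\iu\phi})(w-e^{-\iu\phi})\bigr)$, with the principal branch
of $w^a$, around the annulus $r<|w|<R$ slit along the negative axis. The two
circles contribute $O(r^{1+\re a})+O(R^{\re a-1})$. Letting $r\to0$ and
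$R\to\infty$ in the residue theorem gives
\[
  (e^{\iu\pi a}-e^{-\iu\pi a})J
  =2\pi\iu\,\frac{e^{\iu\phi a}-e^{-\iu\phi a}}{e^{\iu\phi}-e^{-\iu\phi}} .
\]
This is the claim for $a\ne0$, and the case $a=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition~\ref{p:rotate} at $x=0$, the function $k/u(0)$ is a probability
density on $(0,\infty)$. Let $Y$ have this density and be independent of
$\ee$. Scaling and Propositions~\ref{p:hit} and~\ref{p:rotate} give
\begin{equation}\label{e:Laplace}
  \stE_1[e^{-x^\alpha T_0}]=\stE_x[e^{-T_0}]=\frac{u(-x)}{u(0)}
  =\stE[e^{-xY}],\qquad x>0 .
\end{equation}
Letting $x\downarrow0$ shows that $T_0<\infty$ a.s., and $T_0>0$ by
right-continuity. The two ends of \eqref{e:Laplace} are
$\stP_1(\ee/T_0>x^\alpha)$ and $\stP((\ee/Y)^\alpha>x^\alpha)$, so
\eqref{e:key} holds.

Put $z=s-1$, so that $|\re z+1/\alpha|<1$, and note that
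$\re z<1-1/\alpha<1/\alpha$. Raise both sides of \eqref{e:key} to the power
$z$ and take expectations. By independence,
\begin{equation}\label{e:moments}
  \stE_1[T_0^z]\,\Gamma(1-z)=\stE[Y^{\alpha z}]\,\Gamma(1-\alpha z).
\end{equation}
For real $z$ this is Tonelli's theorem, and the right-hand side is finite by
Lemma~\ref{l:Euler}. Hence all the variables involved are integrable for
complex $z$ too, and \eqref{e:moments} follows from Fubini's theorem. Finally,
Lemma~\ref{l:Euler}, applied at $z$ and at $0$, gives
\[
  \stE[Y^{\alpha z}]
  =\frac{\sin(\pi/\alpha)}{\sin(\pi\rhoh)}\,
   \frac{\sin\bigl(\pi\rhoh(1+\alpha z)\bigr)}
        {\sin\bigl(\frac\pi\alpha(1+\alpha z)\bigr)} .
\]
Substituting this into \eqref{e:moments} yields \eqref{e:main}. The statement
for $\stP_{-1}$ follows by considering $-X$.
\end{proof}

\begin{remark}
The strip cannot be enlarged. Indeed, \eqref{e:moments} holds in $(0,\infty]$
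for every real $z<1/\alpha$. Since $k(y)$ is of order $y^\alpha$ at zero and
$y^{-\alpha}$ at infinity, the right-hand side is infinite at
$z=\pm1-1/\alpha$.
\end{remark}

\begin{remark}
The one-sided cases fit the same pattern. If $\rho=1/\alpha$, then
$\phi=\pi(\alpha-1)$ still lies in $(0,\pi)$, and the proof of \eqref{e:main}
is unchanged. If $\rhoh=1/\alpha$, then $X$ has no negative jumps and
$\stE_1[e^{-qT_0}]=\exp(-q^{1/\alpha})$; see \cite[Theorem 46.3]{Sato}. Thus
\eqref{e:Laplace} holds with $Y=1$, and \eqref{e:moments} again gives
\eqref{e:main}, in which the sines now cancel.
\end{remark}

\section{Applications}\label{s:app}

The following results are known. In \cite{LS} and \cite{KKPW} they are
obtained from the Mellin transform, whereas here they follow directly from
\eqref{e:Laplace}.

\subsection{A factorisation of the hitting time}

Let $S$ be a positive stable random variable, independent of $Y$, with
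$\stE[e^{-qS}]=\exp(-q^{1/\alpha})$ for $q\ge0$. Write
\[
  K=\frac{\sin(\pi/\alpha)\sin\phi}{\pi\sin(\pi\rhoh)} .
\]

\begin{corollary}[Letemplier and Simon \cite{LS}]\label{c:fact}
Under $\stP_1$, we have $T_0\eqd Y^\alpha S$. The variable $Y^\alpha$ has
density $Kv^{1/\alpha}/(v^2+2v\cos\phi+1)$, $v>0$.
\end{corollary}

\begin{proof}
Conditioning on $Y$ gives $\stE[e^{-qY^\alpha S}]=\stE[e^{-q^{1/\alpha}Y}]$,
which equals $\stE_1[e^{-qT_0}]$ by \eqref{e:Laplace}. The density follows by
a change of variables, since
$u(0)=\sin(\pi\rhoh)/(\alpha\sin(\pi/\alpha))$ by Lemma~\ref{l:Euler}.
\end{proof}

\subsection{The density at zero and at infinity}

Next we recover the leading terms of the expansions in \cite[\S3.4]{KKPW}. The
one at infinity is used in \cite[\S4.1]{KKPW} to condition $X$ to avoid zero.

\begin{corollary}
Under $\stP_1$, the variable $T_0$ has density
\[
  p(t)=Kt^{1/\alpha}\,
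  \stE\biggl[\frac{S^{1-1/\alpha}}{t^2+2tS\cos\phi+S^2}\biggr],\qquad t>0 .
\]
Moreover,
\[
  p(t)\sim K\frac{\Gamma(2+\alpha)}{\Gamma(2+1/\alpha)}\,t^{1/\alpha}
  \quad\text{as }t\downarrow0,\qquad
  p(t)\sim K\frac{\Gamma(2-\alpha)}{\Gamma(1/\alpha)}\,t^{1/\alpha-2}
  \quad\text{as }t\to\infty .
\]
\end{corollary}

\begin{proof}
Condition on $S$ in Corollary~\ref{c:fact} to obtain the formula for $p$. The
argument leading to \eqref{e:moments}, with $S$ in place of $T_0$ and $Y=1$,
gives $\stE[S^z]=\Gamma(1-\alpha z)/\Gamma(1-z)$ for $z<1/\alpha$. As
$t^2+2tS\cos\phi+S^2\ge\max(t,S)^2\sin^2\phi$, dominated convergence shows
that $t^{-1/\alpha}p(t)\to K\stE[S^{-1-1/\alpha}]$ as $t\downarrow0$, and that
$t^{2-1/\alpha}p(t)\to K\stE[S^{1-1/\alpha}]$ as $t\to\infty$.
\end{proof}

\end{document}
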